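# Noether's problem for groups with a cyclic subgroup of small or cube-free index

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a finite group $G$ and a field $k$, let $k(G)=k(x_g:g\in G)^G$. Noether's problem asks whether $k(G)$ is rational over $k$. We work under the following hypothesis.

**(H)** $G$ has a cyclic subgroup $C$ of order $n$ and index $d$, $\operatorname{char}k\nmid|G|$, and $k$ contains a primitive $n$-th root of unity $\zeta_n$.

The subgroup $C$ need not be normal. Call $(k,G)$ **exceptional** if the Sylow 2-subgroups of $G$ are cyclic of order 8 and none of $-1,2,-2$ is a square in $k$.

**Previous results.** Kang, Michailov and Zhou [KMZ] proved that, under (H) with $d=4$, the field $k(G)$ is rational if and only if $(k,G)$ is not exceptional. The results I know for larger index impose further structure on $G$.

- Hu and Kang [HuK] and Kang [K1] prove rationality for $p$-groups with $d=p$ or $p^2$.
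- Kang [K2] proves rationality when $G$ is an extension of $\mathbb Z/r$ by an abelian normal subgroup, $\mathbb Z[\zeta_r]$ is principal, and $\zeta_{\exp G}\in k$. Over $\mathbb C$, he proves retract rationality for every $r$ [K3].
- Chu and Huang [CH] and Kang and Zhou [KZ] treat further semidirect products of two cyclic groups.
- Individual groups are known, such as $A_5$ [Ma] and certain double covers of $A_5$ and $S_5$ [Pl].

**New results.**

**Theorem A.** *Assume (H) with $d\le22$ and $d\ne8,16,18$. Then $k(G)$ is rational over $k$ if and only if $(k,G)$ is not exceptional.*

This extends [KMZ], with the same hypothesis on roots of unity, to sixteen indices larger than 4. It includes non-solvable groups. The second theorem has no bound on the index.

**Theorem B.** *Assume (H) with $d$ cube-free, $G$ supersolvable and $k$ infinite. Then $k(G)$ is retract rational (equivalently, $G$ has a generic polynomial over $k$) if and only if $(k,G)$ is not exceptional.*

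**Sharpness.** Both theorems fail over $\mathbb C$ for every $d$ divisible by the cube of a prime $p$. Indeed, there is a $p$-group $P$ with a cyclic subgroup of index $p^3$ such that $\mathbb C(P)$ has nonzero unramified Brauer group. For $p=2$, take $\mathbb Z/8\rtimes Q_8$, the group $(64,182)$ of [CHKK]; see also [ASSU]. For odd $p$, take a group of order $p^5$ in the family $\Phi_{10}$ having an element of order $p^2$ [HKK]. Then $P\times\mathbb Z/(d/p^3)$ is nilpotent and has a cyclic subgroup of index $d$. By (T4) below, its invariant field is not retract rational.

So the range of indices in Theorem B is optimal, and 8 and 16 must be excluded from Theorem A. I do not settle $d=18$. The index 23 includes $\mathbb Z/47\rtimes\mathbb Z/23$, for which rationality is, to my knowledge, open even over $\mathbb C$.

## 2. Tools

We use the following published results.

**(T1)** Let $G$ act on $L(x_1,\dots,x_r)$, preserving $L$ and acting on the $x_i$ by affine transformations over $L$. If $G$ is faithful on $L$, or if $r=1$, then the invariant field is rational over $L^G$ [HK, AHK].

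Consequently, $k(G)$ is rational over $k(V)^G$ for every faithful summand $V$ of the regular representation. Also, $k(V\times Y)^G$ is rational over $k(\mathbb P(V)\times Y)^G$ for any representation $V$ and $G$-variety $Y$.

**(T2)** A torus split by a cyclic extension with group $\pi$ of order at most 22 is rational if its character lattice is $\mathbb Z\pi$-projective. This follows from [Le, Theorem 2.6], since $\mathbb Z[\zeta_e]$ is principal for $e\le22$ [MM].

**(T3)** Theorem A holds for 2-groups with $d\mid4$ [KMZ], and for non-abelian 3-groups with $d=9$ [K1].

**(T4)** Over infinite fields the following hold [S1, S2, De, K3].

- Retract rationality is transitive in towers.
- A torus is retract rational if and only if the flasque class of its character lattice is invertible.
- The field $k(G)$ is retract rational if and only if $G$ has a generic polynomial. This is also equivalent to the *lifting property*: every $G$-torsor over the residue field of a local $k$-algebra lifts to that algebra.
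- If $k(N\rtimes H)$ is retract rational, so is $k(H)$.
- If $\operatorname{char}k\neq2$ and $k(\zeta_8)/k$ is not cyclic, then $k(\mathbb Z/8)$ is not retract rational.

**(T5)** Besides standard facts on coprime action, we use three group-theoretic results.

- An abelian normal $p$-subgroup complemented in a Sylow $p$-subgroup is complemented in $G$ (Gaschütz).
- A normal subgroup centralizing all $q$-chief factors of $G$ has a normal $q$-complement.
- A proper core-free cyclic subgroup of index $e$ has order less than $e$ (Lucchini; [Is, Theorem 2.20]).

**The exceptional case.** If $(k,G)$ is exceptional, then $\operatorname{char}k=0$, the extension $k(\zeta_8)/k$ is not cyclic, and $G=N\rtimes\mathbb Z/8$ by Burnside's transfer theorem. By (T4), $k(G)$ is not retract rational. This proves the "only if" parts of both theorems.

**Indices.** For a subnormal section $N/M$ of $G$, let $d(N/M)$ be the index in $N/M$ of the image of $C\cap N$. These numbers multiply along a subnormal series, so they divide $d$. In particular, quotients of $G$ satisfy (H) with index dividing $d$. We also have:

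$(*)$ *If $M\subset N$ are normal in $G$ and $N/M$ is abelian, then the $G$-orbit of any element in the image of $C\cap N$ has size dividing $d/d(N/M)$.*

Indeed, such an element is fixed by $CN$.

If $8\nmid d$, quotients of a non-exceptional group are non-exceptional. For if $-1$ is not a square in $k$, then $4\nmid n$, so $16\nmid|G|$.

**Reduction and twisting.** We say that $G$ **reduces** if $k(G)$ is rational over $k(G/E)$ for some normal subgroup $E\ne1$.

Let $W$ be the regular representation of $G/E$. For a $G/E$-variety $Y$, the field $k(Y\times W)^G$ is the function field of a form of $Y$ over $k(G/E)$, called its *twist*. Suppose that a representation $V$ of $G$ is generated by one vector, is faithful on $E$, and has $V^E=0$. Then $V\oplus W$ is a faithful summand of the regular representation, so $k(G)$ is rational over $k(V\times W)^G$.

## 3. Removing an abelian normal subgroup

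We use the lattice method of Masuda, Endo–Miyata, Lenstra and Saltman.

**Lemma 1.** *Let $G=A\rtimes H$, where $A\ne1$ is an abelian $p$-group and $\operatorname{char}k\nmid|G|$. Put $k'=k(\zeta_{\exp A})$ and $\hat A=\operatorname{Hom}(A,k'^\times)$. Let $\pi$ be the image of $H\times\operatorname{Gal}(k'/k)$ in $\operatorname{Aut}\hat A$. Then $k(G)$ is rational over $k(H)$ in each of these cases:*

*(a) $A$ is cyclic, and either $\pi=1$, or $p$ is odd and $|\pi|\le22$;*

*(b) $\hat A\cong(\mathbb Z/m)^3/\langle(1,1,1)\rangle$, where $3\nmid m$ and $\pi$ permutes the coordinates;*

*(c) $p$ is odd and $\hat A\cong\mathbb F_p^2$ has a basis $\chi_1,\chi_2$ such that $\{\pm\chi_1,\pm\chi_2\}$ is $\pi$-stable;*

*(d) $A\cong(\mathbb Z/3)^2$.*

*Moreover:*

*(e) if $k$ is infinite and $\pi$ has cyclic Sylow $p$-subgroups, then $k(G)$ is retract rational over $k(H)$.*

*Proof.* Choose a $\pi$-stable generating set $X\subset\hat A\setminus\{0\}$, and put $M=\ker(\mathbb Z[X]\to\hat A)$. The elements
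$$x_\chi=\sum_{a\in A,\;h\in H}\chi(a)^{-1}x_{ah}\qquad(\chi\in X)$$
are $A$-eigenvectors permuted by $H\times\operatorname{Gal}(k'/k)$. Together with the regular representation of $G/A$, they span a faithful summand of the regular representation, defined over $k$. The $A$-invariant monomials in the $x_\chi$ form the lattice $M$. So $k(G)$ is rational over the function field of the $k(H)$-torus $T$ with character lattice $M$.

The torus $T$ is rational if $M$ is a permutation lattice. It is also rational if the degree-zero part $M_0$ of $M$ is isomorphic to the augmentation kernel $I_Y\subset\mathbb Z[Y]$ of a $\pi$-set $Y$. In that case $T$ is a $\mathbb G_m$-torsor over an open subset of a projective space.

(a) The case $\pi=1$ is clear. Otherwise $\pi$ is cyclic. Take for $X$ the orbit of a generator, so that $\mathbb Z[X]=\mathbb Z\pi$. Write $\hat A=\mathbb Z/p^a$. The Sylow $p$-subgroup of $\pi$ consists of the units congruent to 1 modulo $p^j$, for some $1\le j\le a$. Its fixed points and the image of its norm both equal $p^{a-j}\hat A$. Hence $\hat A$ is cohomologically trivial, $M$ is projective, and (T2) applies.

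(b) Let $X$ consist of the images of the three basis vectors. Then $M=m\mathbb Z^3+\mathbb Z(1,1,1)$ and $M_0=mI_X$.

(c) Take $X=\{\pm\chi_1,\pm\chi_2\}$. The elements $\frac{p+1}2[\chi]-\frac{p-1}2[-\chi]$, for $\chi\in X$, form a permuted basis of $M$.

(d) Take $X=\hat A\setminus\{0\}$. Let $Y$ be the set of the eight affine lines in $\hat A$ that miss 0. The lattice $M$ contains
$$t_L=\sum_{\chi\in L}[\chi]\quad(L\in Y),\qquad \nu=\sum_{\chi\in X}[\chi].$$
The elements $\nu-t_L-t_{-L}$ are the four sums $[\chi]+[-\chi]$. Modulo these, $\mathbb Z[X]$ becomes $\mathbb Z^4$, and the $t_L$ become, up to sign, four orthogonal vectors of squared length 3. They span a sublattice of index 9. Hence the $t_L$ and $\nu$ generate $M$.

Since $\sum_Lt_L=3\nu$ and $M$ has rank 8, the $t_L$ are independent. If $\sum a_Lt_L+b\nu$ has degree zero, then $3\sum a_L+8b=0$, so $3\mid b$. Thus $M_0\cong I_Y$.

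(e) Invertibility of the flasque class can be tested on Sylow subgroups, and it always holds for cyclic groups [EM, CTS]. It remains to restrict to a Sylow $q$-subgroup with $q\ne p$, over which $\hat A$ is cohomologically trivial. Choose a surjection $F\to\hat A$ with $F$ free. Its kernel $K$ is projective, and
$$M\oplus F\cong F\times_{\hat A}\mathbb Z[X]\cong K\oplus\mathbb Z[X].$$
So $M$, and hence its flasque class, is invertible over this subgroup. Apply (T4). ∎

**Lemma 2.** *Let $p$ be odd, and let $P$ be a normal, non-cyclic Sylow $p$-subgroup of $G$ of order at least $p^3$. If $P$ has a cyclic subgroup of index $p$, it has one that is normal and complemented in $G$.*

*Proof.* The group $P$ is $\mathbb Z/p^a\times\mathbb Z/p$ or the modular group of the same order. Exactly one of its maximal subgroups is non-cyclic. By Maschke's theorem, the corresponding line in $P/\Phi(P)$ has a $G$-stable complement. The preimage of this complement is cyclic, normal in $G$, and complemented in $P$. Apply Gaschütz's theorem. ∎

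**Proposition 3.** *Assume (H) with $d\le22$. If $G$ has a normal Sylow $p$-subgroup $P\ne1$, with $p$ odd and $p^2\nmid d$, then $G$ reduces.*

*Proof.* First suppose $P\not\cong(\mathbb Z/p)^2$. Take $A=P$ if $P$ is cyclic, and otherwise take $A$ from Lemma 2. We check the bound in Lemma 1(a).

If $A\cap C=1$, then $|A|=p$ divides $d$, and $|\pi|<p$. Otherwise $\zeta_p\in k$. The $p'$-part of $C$ centralizes the subgroup of order $p$ in $A$, and hence centralizes $A$. So the $p'$-part of $|\pi|$ divides $d$. The $p$-part also divides $d$: if $A=P$, then $[k':k]$ divides $[P:P\cap C]$; if $A\ne P$, then $k'=k$ and $[P:A]=p$ divides $d$.

Now let $P\cong(\mathbb Z/p)^2$. Then $p\mid d$, $|C\cap P|=p$, and $k'=k$. If $P$ is reducible, apply Lemma 1(a) to a stable line. If $p=3$, apply Lemma 1(d).

Otherwise $p\ge5$ and $P$ is irreducible. By $(*)$, it is a quotient of a transitive permutation module $\mathbb F_p^m$ with $m\mid d/p$, so $m\le4$. By semisimplicity and self-duality of this module, $\hat P$ is also a summand of it. If $m=3$, Lemma 1(b) applies.

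If $m=4$, then $p=5$. An abelian subgroup of $S_4$ that is transitive has only one-dimensional constituents on $\mathbb F_5^4$. The groups $A_4$ and $S_4$ have constituents of dimensions 1 and 3. So the permutation group is dihedral of order 8, and its central involution acts on $\hat P$ as $-1$. The four basis vectors therefore map to $\pm\chi_1,\pm\chi_2$, and Lemma 1(c) applies. ∎

## 4. A normal quaternion subgroup

**Proposition 4.** *Assume (H), where $G$ is a $\{2,3\}$-group and $d\mid12$. Suppose that $U\cong Q_8$ is normal in $G$, that a Sylow 3-subgroup $P$ acts nontrivially on $U$, and that $UP$ is normal in $G$. Then $G$ reduces.*

*Proof.* Let $Z=\langle z\rangle$ be the centre of $U$, and let $H=N_G(P)=P\rtimes S$, with $S$ a 2-group. The Frattini argument gives $G=UH$, and $U\cap H=Z$. Thus $US$ is a Sylow 2-subgroup of order $4|S|$, and $|S|$ divides $n$.

Let $D=k[U]/(z+1)$ be the quaternion algebra. Its pure quaternions have the standard orthonormal basis $e_1,e_2,e_3\in U$.

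### Case 1: $S$ is abelian

Choose a character $\lambda:H\to k^\times$ with $\lambda(z)=-1$. The formula
$$(uh)\cdot x=\lambda(h)\,u\,(hxh^{-1})$$
defines a representation of $G$ on $D$, generated by 1. By Section 2, it suffices to show that the twist of $U\backslash\mathbb P(D)$ over $k(G/U)$ is rational.

Let $\mathcal F$ be the variety of ordered triples of mutually orthogonal non-isotropic lines of pure quaternions. Since $D^\times/\mathbb G_m=\mathrm{SO}_3$, the map $x\mapsto(\langle x^{-1}e_jx\rangle)_j$ identifies $U\backslash\mathbb P(D)$ birationally with $\mathcal F$. The group $H$ acts on $\mathcal F$ by conjugating the lines and permuting their indices as it permutes the $\langle e_j\rangle$.

Projecting the $j$-th line away from $e_j$ gives an $H$-equivariant map
$$\mathcal F\dashrightarrow\prod_{j=1}^3\mathbb P(e_j^\perp).$$
This is the projection used by Kuznetsov and Prokhorov [KP] for Fano threefolds of type $X_{(2,2,2)}$. We check directly that it is birational.

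Write the $j$-th line as $\langle t_je_j+w_j\rangle$ with $w_j\perp e_j$, and put $w_{ij}=(e_i,w_j)$. Orthogonality is the linear system
$$t_iw_{ij}+t_jw_{ji}+(w_i,w_j)=0\qquad(i<j).$$
Its determinant is $\pm(w_{12}w_{23}w_{31}+w_{21}w_{32}w_{13})$, which is nonzero at the frame $(e_3,e_1,e_2)$. So a general frame is recovered rationally from its image. Both varieties have dimension 3, so the map is birational.

The twist of the target is the Weil restriction of $\mathbb P^1$ from a cubic extension, which is rational.

### Case 2: $S$ is non-abelian

Here $\zeta_8\in k$.

*Step 1: the structure of $G$.* The image of $H$ in $\operatorname{Aut}U=S_4$ normalizes a subgroup of order 3. So $N=C_S(U)$ has index at most 2 in $S$. The central product $UN$ has order $4|N|$ and has a cyclic subgroup of index at most 4. Hence $N$ is cyclic or $|N|\le4$. In particular $N$ is abelian. It follows that $[S:N]=2$, that $|N|\ge4$, and that $G\to S_4$ is onto.

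The image of $C$ in $S_4$ has index dividing 12, so it is a 2-group. The 3-part of $C$ therefore lies in $C_{UP}(U)=Z\times P_0$, where $P_0=C_P(U)$. Since $9\nmid d$, it equals $P_0$. Thus $P_0$ is cyclic, normal in $G$, and of index 3 in $P$.

If $P$ is not cyclic, then $P_0$ is complemented in $P$, and hence in $G$. Lemma 1(a) applies to $P_0$, with $|\pi|$ dividing $d$.

We may therefore assume that $P$ is cyclic. As $[N,P]\subset P_0=\Phi(P)$, the group $N$ centralizes $P$. So $G_0=(UP)N$ is a central product of index 2 in $G$, and $N$ and $E=UN$ are normal in $G$. Fix $s\in S\setminus N$.

*Step 2: a representation.* Let $\rho:UP\to\mathrm{SL}_2(k)$ be the binary tetrahedral representation, with kernel $P_0$. Choose a character $\lambda:N\to k^\times$ with $\lambda(z)=-1$. It is faithful if $N$ is cyclic, and $\lambda^s\ne\lambda$ if $N\cong(\mathbb Z/2)^2$. Put
$$V_1=\rho\otimes\lambda,\qquad V=\operatorname{Ind}_{G_0}^GV_1=V_1\oplus V_2.$$
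Then $V$ is faithful on $E$. With $W$ the regular representation of $G/E$, the field $k(G)$ is rational over $k(V\times W)^G$.

*Step 3: removing the scalars.* The group $G/N$ acts faithfully on
$$L=k(\mathbb P(V_1)\times\mathbb P(V_2)\times W).$$
Let $\mathcal M$ be the group of nonzero $N$-invariant rational functions on $V\times W$ that are homogeneous in each of $V_1$ and $V_2$. Taking bidegrees gives
$$1\to L^\times\to\mathcal M\to M\to0,\qquad M=\{(a,b)\in\mathbb Z^2:\lambda^a(\lambda^s)^b=1\},$$
where $s$ interchanges the two coordinates.

We claim that this sequence splits equivariantly. By Hilbert's Theorem 90, it splits over any permutation summand of $M$. If $N\cong(\mathbb Z/2)^2$, then $M=2\mathbb Z^2$ is a permutation lattice.

Otherwise $N$ is cyclic of order $2m$, with $m$ even, and $\lambda^s=\lambda^r$. Here either $r=m\pm1$ with $4\mid m$, or $r=-1$. In the first case, $(m/2+1,\pm(m/2-1))$ and its image under $s$ form a basis of $M$.

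In the second case, $M=\mathbb Z(1,1)\oplus\mathbb Z(m,-m)$. Also $s^2\in Z$, since $s$ both inverts and centralizes $s^2$. The only scalars in $\rho(UP)$ are $\pm1$, so Hilbert 90 gives a nonzero $UP$-invariant homogeneous rational function $h$ of degree 2 on $V_1$. The function $f=(h/s(h))^{m/2}$ is $G_0$-invariant, has bidegree $(m,-m)$, and satisfies $s(f)=f^{-1}$. This proves the claim.

Thus $k(V\times W)^G$ is the function field of a torus over $L^G$. This torus is either quasi-trivial or the product of $\mathbb G_m$ and a quadratic norm-one torus, so it is rational.

*Step 4: the remaining surface.* Since $\sqrt{-1}\in k$, the action of $G_0$ on $\mathbb P(V_1)$ extends to the octahedral action $g\mapsto\bar g$ of $G$, through $S_4\subset\mathrm{PGL}_2(k)$. Identify $\mathbb P(V_2)$ with $\mathbb P(V_1)$ by $y\mapsto\bar s(s^{-1}y)$. Then $g$ sends $(x,y)$ to $(\bar gx,\bar gy)$ if $g\in G_0$, and to $(\bar gy,\bar gx)$ otherwise.

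An ordered pair of distinct lines is the pair of eigenlines, for the eigenvalues $1$ and $-1$, of a unique matrix
$$\sqrt{-1}\,\sum_jx_j\rho(e_j),\qquad x_1^2+x_2^2+x_3^2=1.$$
The element $g$ acts on these matrices by $\operatorname{sgn}(\bar g)\operatorname{Ad}(\bar g)$. So $G$ acts on the $x_j$ by permutations and even sign changes, and $E$ acts through the group of even sign changes.

The $E$-invariant functions are generated by $y_1=x_2x_3/x_1$, $y_2=x_1x_3/x_2$ and $y_3=x_1x_2/x_3$. The quotient is therefore birational to the smooth quadric
$$y_1y_2+y_2y_3+y_3y_1=1,$$
on which $G/E$ permutes the coordinates. The orbit of $(1,1,0)$ gives a point of degree 3 on its twist. By Springer's theorem the twisted projective quadric has a rational point, so it is rational. Hence $L^G$ is rational over $k(G/E)$. ∎

## 5. Index nine

**Proposition 5.** *Assume (H), where $d=9$ and $G$ is a $\{2,3\}$-group with a normal Sylow 3-subgroup $P$. Then $G$ reduces or $k(G)$ is rational.*

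*Proof.* We have $G=P\rtimes S$, where $S$ is the 2-part of $C$. Put $R=[P,S]$ and $H=C_P(S)\times S$. Then $C\subset H$, $G=RH$ and $R=[R,S]$. Moreover $[R:C_R(S)]=[G:H]$ divides 9.

Suppose $R=1$. If $S\ne1$, apply Lemma 1(a) to $S$. If $G=P$ is non-abelian, apply (T3). If $G=P$ is abelian, apply Lemma 1(a) to a cyclic direct factor, for which $|\pi|\le9$.

If $R\ne1$ is abelian, then $C_R(S)=1$. So $G=R\rtimes H$ with $|R|\le9$, and Lemma 1(a) or (d) applies.

Now let $R$ be non-abelian. Then $R/R'$ is non-cyclic and has no nontrivial $S$-fixed element. This forces
$$R/R'\cong(\mathbb Z/3)^2,\qquad C_R(S)=R',\qquad H=C.$$
The normal subgroup $C_G(R')$ contains $S$, and hence $[R,S]=R$. So $R'$ is central in $G$, and it has order 3 since it is generated by one commutator. Cubing defines an $S$-equivariant homomorphism $R/R'\to R'$, which must be trivial. Thus $R$ is the Heisenberg group of order 27, with $G=RC$ and $R\cap C=R'$.

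Since $\omega=\zeta_3\in k$, there is a faithful representation $\rho$ of $R$ on $V=k^3$, with image generated by $\operatorname{diag}(1,\omega,\omega^2)$ and a cyclic permutation matrix. It is determined by its central character, so it extends to a projective representation of $G$ over $k$.

The group $S$ acts on $R/R'$ through a nontrivial 2-subgroup of $\mathrm{SL}_2(\mathbb F_3)$. So some $t\in S$ acts as $-1$. Its image in $\mathrm{PGL}_3(k)$ is an involution, with a unique isolated fixed point $\ell\in\mathbb P^2(k)$. The group $C$ commutes with $t$, so it fixes $\ell$.

Extend the central character of $\rho$ to $\lambda:C\to k^\times$. Lift each $c\in C$ to the matrix acting on the line $\ell$ by $\lambda(c)$. This extends $\rho$ to a linear representation of $G$. Adding a faithful character of the cyclic group $G/R$ and using (T1), we see that $k(G)$ is rational over $k(\mathbb P(V))^G$.

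Let $\Gamma$ be generated by $\rho(R)$ and a transposition matrix. That matrix also acts as $-1$ on $R/R'$. Automorphisms of $R$ that are trivial on $R/R'$ are inner, so $\rho(t)$ is a scalar multiple of an element of $\Gamma\setminus\rho(R)$. It follows that $\rho(G)$ normalizes $\Gamma$.

The invariant ring of $\Gamma$ is freely generated by
$$f_1=x_1x_2x_3,\qquad f_2=\sum x_i^3,\qquad f_3=\sum_{i<j}x_i^3x_j^3.$$
So $k(\mathbb P(V))^\Gamma=k(f_1/f_2,\,f_3/f_2^2)$. For degree reasons, $G$ preserves $k(f_1/f_2)$ and acts affinely on $f_3/f_2^2$ over this field. Rationality follows from (T1) and Lüroth's theorem. ∎

## 6. Proof of Theorem A for solvable groups

**Lemma 6.** *Let $U\ne1$ be a 2-group with a cyclic subgroup $\langle c\rangle$ of index at most 4. If a 3-group $P$ acts on $U$ with $[U,P]=U$, then $U$ is $(\mathbb Z/2)^2$, $(\mathbb Z/4)^2$ or $Q_8$.*

*Proof.* Put $\Phi=\Phi(U)$. The group $P$ has no nontrivial fixed element in $U/U'$ or in $U/\Phi$. So the rank of $U/\Phi$ is even. It is at most 3, and hence equals 2. Consequently $[\Phi:\langle c^2\rangle]\le2$. Also, if $\Phi$ is central, then $|U'|\le2$.

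If $P$ centralizes $\Phi$, then so does $U=[U,P]$, and $\Phi=U'$. Thus $U$ is $(\mathbb Z/2)^2$ or $Q_8$.

Otherwise $\Phi$ has an automorphism of order 3 and a cyclic subgroup of index at most 2, so it is $(\mathbb Z/2)^2$ or $Q_8$. The image of $U$ in $\operatorname{Out}\Phi=S_3$ is a 2-group normalized by a 3-cycle, so it is trivial. Hence $U=\Phi\,C_U(\Phi)$, which makes $\Phi$ central. Then $\Phi\cong(\mathbb Z/2)^2$, its proper $P$-stable subgroup $U'$ is trivial, and $U\cong(\mathbb Z/4)^2$. ∎

Let $G$ be solvable and non-exceptional, with $d$ as in Theorem A. The set of allowed indices is closed under taking divisors. By induction on $|G|$, it suffices to show that $G$ reduces or that $k(G)$ is rational.

*Step 1: chief factors have rank at most 2.* A $q$-chief factor $X$ of rank $r$ satisfies $q^{r-1}\mid d(X)$, so $r\le3$. Suppose $r=3$. Then $d(X)=q^2$, and by $(*)$ some nonzero vector has an orbit of size $m\mid d/q^2$. Either $q=3$ and $m=1$, or $q=2$ and $m\in\{1,3,5\}$. The value 5 is impossible because $5\nmid|\mathrm{GL}_3(\mathbb F_2)|$. A permutation module of dimension at most 3 has no irreducible quotient of dimension 3. This is a contradiction.

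*Step 2: primes at least 5.* Suppose the largest prime $p$ dividing $|G|$ is at least 5. For primes $q<p$ we have $p\nmid|\mathrm{GL}_2(\mathbb F_q)|$. So the subgroup generated by all $p$-elements centralizes every $q$-chief factor. By (T5) it has a normal $q$-complement for every $q\ne p$, so it is a $p$-group. Thus the Sylow $p$-subgroup is normal, and Proposition 3 applies.

*Step 3: $\{2,3\}$-groups.* By (T3), we may assume that a Sylow 3-subgroup $P$ is nontrivial.

We claim that $G$ acts on each 3-chief factor $X$ through a 2-group. Otherwise $X=\mathbb F_3^2$, and by irreducibility the image of $G$ contains $\mathrm{SL}_2(\mathbb F_3)$. If $d(X)=3$, then $(*)$ gives $8\mid d$. If $d(X)=9$, then $d=9$, and the image of $G$ equals that of $C$, so it is cyclic. Both are impossible.

By (T5), the normal subgroup generated by all 3-elements is therefore $U\rtimes P$. Here $U$ is a normal 2-subgroup of $G$ with $[U,P]=U$. If $U=1$, apply Proposition 3 or Proposition 5.

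Otherwise $U$ is as in Lemma 6. Then $d$ is even, so $d\mid12$. If $U\cong Q_8$, apply Proposition 4. If $U$ is abelian, the Frattini argument gives $G=U\rtimes N_G(P)$. For $U\cong(\mathbb Z/2)^2$, Lemma 1(b) applies directly.

For $U\cong(\mathbb Z/4)^2$, the group $C\cap U$ is generated by an element $v$ of order 4, so $\zeta_4\in k$. By $(*)$, the $G$-orbit of $v$ is its $P$-orbit $\{v_1,v_2,v_3\}$. These elements generate $U$ and have sum zero. So $U\cong(\mathbb Z/4)^3/\langle(1,1,1)\rangle$. This module is self-dual, and Lemma 1(b) applies. ∎

## 7. Proof of Theorem A for non-solvable groups

*Step 1: the structure of $G$.* Take a composition series through the solvable radical $R$. By Lucchini's theorem, a non-abelian factor has order less than $22^2$, so it is $A_5$, $\mathrm{PSL}_2(7)$ or $A_6$. Only $A_5$ has a cyclic subgroup of index at most 22, and that index is 12 or 20.

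Hence $d\in\{12,20\}$, and every other factor $X$ has $d(X)=1$. So $R\subset C$, and $\Gamma=G/R$ is $A_5$ or $S_5$. The group $C/R$ has order 5 or 3 in $A_5$, or order 6 in $S_5$. Its conjugates generate $\Gamma$, so $R$ is central.

Let $\Gamma_1=\Gamma\cap S_4$, and let $G_1$ be its preimage in $G$. Then $G_1$ has a cyclic subgroup of index 12 whose order divides $n$. This is $R$ if $\Gamma=A_5$, and a conjugate of the subgroup of index 3 in $C$ if $\Gamma=S_5$. The Sylow 2-subgroups of $G_1$ are not cyclic, so $k(G_1)$ is rational by Section 6.

Let $V$ be induced from a faithful character of $C$. It is a faithful $d$-dimensional summand of the regular representation. The group $R$ acts by scalars, and $\Gamma$ acts faithfully on $\mathbb P(V)$. We shall prove
$$k(\mathbb P(V)\times\mathbb A^5)^\Gamma\cong k(\mathbb P(V)\times\mathbb A^4)^{\Gamma_1}(T),\tag{1}$$
where the affine spaces carry the permutation actions. We use Mestre's pencil [Me], which Plans [Pl] applied to Noether's problem. The details below are valid in characteristic 0 and in characteristic at least 7.

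*Step 2: the pencil.* Let $y_1,\dots,y_4$ be independent variables, and put $K_0=k(y)^{S_4}$. The skew-symmetric system
$$\sum_{l\ne j}\frac{w_l}{y_j-y_l}=-1\qquad(1\le j\le4)$$
has nonzero Pfaffian, so it has a unique solution. Each $w_j$ is nonzero: its product with the Pfaffian is, up to sign,
$$\frac1{y_a-y_b}-\frac1{y_a-y_c}+\frac1{y_b-y_c},$$
where $a,b,c$ are the other three indices. Put
$$f(X)=X-\sum_j\frac{w_j^2}{X-y_j},\qquad g(X)=1+\sum_j\frac{w_j}{X-y_j}.$$
These functions lie in $K_0(X)$. The function $f$ has degree 5, and $f'=g^2$.

Let $x_1,\dots,x_5$ be the roots of $f(X)=T$. The poles of $f$ are simple, so the roots lie in $k(y)((1/T))$. Number them so that $x_j$ specializes to $y_j$ at $T=\infty$ for $j\le4$. With $u_i=1/g(x_i)$, we have
$$\frac1{f-T}=\sum_i\frac{u_i^2}{X-x_i},\qquad\frac g{f-T}=\sum_i\frac{u_i}{X-x_i},\qquad\sum_iu_i=1.$$
The square of $g/(f-T)$ is a derivative, so its residues vanish. This gives $\sum_{l\ne i}u_l/(x_i-x_l)=0$ for all $i$.

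This skew-symmetric system has rank 4, as one sees by specializing its first $4\times4$ minor at $T=\infty$. So the $u_i$ lie in $k(x)$. Hence the coefficients of $f-T$ lie in $k(x)$, and $K_0(T)\subset k(x)$. The $x_i$ are therefore algebraically independent. By uniqueness of the $u_i$, the function $f-T$ is $S_5$-invariant. We conclude that
$$k(x)^{S_5}=K_0(T).$$

Since $f'$ is a square and the cover is tame, all inertia groups of $k(x)/K_0(T)$ have odd order. The place $T=\infty$ is unramified, with decomposition group $S_4$ and residue field $k(y)$. The quadratic subextension is unramified everywhere on $\mathbb P^1_{K_0}$, so it is constant. Thus, for either choice of $\Gamma$,
$$k(x)^\Gamma=K(T),\qquad K=k(y)^{\Gamma_1}.$$

*Step 3: a constant Brauer class.* The left side of (1) is the function field of a Severi–Brauer variety over $K(T)$. Its class $\beta$ comes from the class of the projective representation in $H^2(\Gamma,k^\times)$. It is 2-primary, because $H_1(\Gamma,\mathbb Z)$ and $H_2(\Gamma,\mathbb Z)$ are 2-groups.

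The cocycle has constant values, so the residue of $\beta$ at any closed point is killed by the order of the inertia group. That order is odd, so all residues vanish. By Faddeev's exact sequence, $\beta$ is constant.

Its value at $T=\infty$ is the class of the twist of $\mathbb P(V)$ by $k(y)/K$. Severi–Brauer varieties with the same dimension and class are isomorphic. This proves (1).

*Step 4: counting variables.* By (1) and (T1), the fields $k(V)^G$ and $k(V)^{G_1}$ become isomorphic after adjoining five variables. Adjoining $|G_1|$ variables to $k(V)^{G_1}$ gives a rational extension of $k(G_1)$, and hence a rational field. Finally, $k(G)$ is obtained from $k(V)^G$ by adjoining $|G|-d$ variables, and $|G|-d\ge|G_1|\ge12$. So $k(G)$ is rational. This completes the proof of Theorem A. ∎

## 8. Proof of Theorem B

**Lemma 7.** *Let $G=P\rtimes H$ be supersolvable, where $P$ is a Sylow $p$-subgroup and $p$ is odd. Suppose that $P$ has a cyclic subgroup of index $p^2$ but none of index $p$. Then some abelian subgroup $A\subset P$ is normal in $G$ and has $P/A$ cyclic.*

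*Proof.* We may assume that $P$ is non-abelian. By Ninomiya's classification, reproduced in [K1, Theorem 3.1], $P$ is metacyclic or has an abelian maximal subgroup. In that list, $G_2,G_8,G_9,G_{10}$ are metacyclic. An abelian maximal subgroup is given by $\langle\sigma,\lambda\rangle$ in $G_1,G_3$, by $\langle\sigma,\tau\rangle$ in $G_4,G_5,G_6,G_{11}$, and by $\langle\sigma^p,\tau,\lambda\rangle$ in $G_7$.

If $P$ has exactly one abelian maximal subgroup, take it. If it has two, then $[P:Z(P)]=p^2$. Supersolvability gives a normal subgroup of $G$ strictly between $Z(P)$ and $P$, and this subgroup is abelian.

Now suppose $P$ is metacyclic. By supersolvability and Maschke's theorem, $P/\Phi(P)$ is the sum of two characters $\chi_1,\chi_2:H\to\mathbb F_p^\times$. The group $P$ is powerful, so the $p$-th power maps give equivariant surjections between the successive quotients $P^{p^i}/P^{p^{i+1}}$. Hence every $H$-composition factor of $P$ is $\chi_1$ or $\chi_2$.

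The composition factors of the nontrivial cyclic group $P'$ all equal $\chi_1\chi_2$. So we may assume $\chi_2=1$. If also $\chi_1=1$, then $H$ centralizes $P$, and the lemma follows from the definition of a metacyclic group.

Otherwise let $A$ be the preimage of $[P/P',H]$. It is normal in $G$, the quotient $P/A$ is cyclic, and all its $H$-composition factors equal $\chi_1$. If $A'$ were nontrivial, it would have a composition factor $\chi_1^2\ne\chi_1$. So $A$ is abelian. ∎

We prove Theorem B for non-exceptional $G$ by induction on $|G|$. For 2-groups, use (T3). Otherwise $G=P\rtimes H$, where $P$ is the Sylow subgroup for the largest prime $p$ dividing $|G|$, and $p$ is odd. By induction, $k(G/E)$ is retract rational for every normal subgroup $E\ne1$.

Suppose that $P$ has a cyclic subgroup of index at most $p$. Then $P$ contains a cyclic subgroup $A\ne1$ that is normal and complemented in $G$. Take $A=P$ if $P$ is cyclic, a stable line if $P\cong(\mathbb Z/p)^2$, and the subgroup from Lemma 2 otherwise. Since $\operatorname{Aut}\hat A$ is cyclic, Lemma 1(e) and (T4) finish this case.

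In the remaining case, since $d$ is cube-free, $C\cap P$ has index $p^2$ in $P$ and order $\exp P$. Hence $\zeta_{\exp P}\in k$. Take $A$ from Lemma 7, and let $B\subset P$ be a minimal $H$-stable subgroup with $AB=P$. The module $B/\Phi(B)$ is a sum of $H$-stable lines, and $P/A$ is cyclic. So minimality forces $B$ to be cyclic. Form the external semidirect product
$$\tilde G=A\rtimes(B\rtimes H).$$
Applying Lemma 1(e) first to $B$ (if it is nontrivial) and then to $A$, we see that $k(\tilde G)$ is retract rational.

Multiplication gives a surjection $\tilde G\to G$. We claim that every $G$-torsor over a field $\kappa\supset k$ comes from a $\tilde G$-torsor. Put $\bar B=B/(A\cap B)$. Then
$$G/A=\bar B\rtimes H,\qquad \tilde G\cong G\times_{G/A}(B\rtimes H).$$
So it suffices to lift each continuous homomorphism $\operatorname{Gal}(\kappa_s/\kappa)\to\bar B\rtimes H$ to $B\rtimes H$.

The $H$-component of such a homomorphism makes $B$ and $\bar B$ into Galois modules. We need $H^1(\kappa,B)\to H^1(\kappa,\bar B)$ to be onto. The actions become trivial over an extension $\kappa'/\kappa$ of degree prime to $p$. Over $\kappa'$ the map is onto by Kummer theory, since $\zeta_{|B|}\in k$. Corestriction $H^1(\kappa',\bar B)\to H^1(\kappa,\bar B)$ is onto and commutes with the map in question. This proves the claim.

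Now take a $G$-torsor over the residue field of a local $k$-algebra. Lift it to a $\tilde G$-torsor, lift that torsor to the local algebra by (T4), and push it forward to $G$. This shows that $G$ has the lifting property, so $k(G)$ is retract rational. ∎
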